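\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\wt}{\widetilde}

\title[A finite de Finetti theorem for invariant tensors]
{A finite de Finetti theorem for rotation invariant tensors of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random tuples of tensors of arbitrary orders on $\F^n$, where $\F=\R,\mathbb C,\mathbb H$, which are invariant under the unitary group $U_n(\F)$. We prove that a corner of fixed size lies within total variation distance $Cn^{-c}$ of the corner of an infinite invariant tuple. The estimate is uniform over all invariant laws and requires neither moments nor non-degeneracy. For an orbital measure, the infinite tuple can be chosen ergodic and polynomial in a Gaussian matrix. This extends the finite de Finetti theorems of Diaconis, Eaton, Freedman and Lauritzen from vectors to all tensor representations, and it provides a finite counterpart of Kallenberg's theorem on jointly rotatable arrays.
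\end{abstract}

\maketitle

\section{Introduction}

The classification of measures which are invariant under an infinite dimensional rotation group starts with Schoenberg's theorem on spherically symmetric sequences. Infinite matrices were treated by Aldous \cite{Al81} and Kallenberg \cite{Ka88} and, from the side of harmonic analysis, by Pickrell \cite{Pi91} and Olshanski and Vershik \cite{OV96}. Arrays of arbitrary order were classified by Kallenberg \cite{Ka95}. In each case the ergodic measures are laws of polynomials in Gaussian variables; see \cite{Ka05} for a general account.

These theorems fail in finite dimension, and it is a classical problem to measure by how much. Diaconis and Freedman \cite{DF87} proved that the first $k$ coordinates of an orthogonally invariant vector in $\R^n$ are within total variation distance $O(k/n)$ of a scale mixture of Gaussians. Diaconis, Eaton and Lauritzen \cite{DEL92} extended this to several vectors. For arrays with permutation symmetries, finite versions can be found in \cite{VA16, DTV23}. If one and the same rotation acts on all indices of an array, then the corner is a nonlinear function of the rotation. Approximation in a weak metric is still available by coupling Haar and Gaussian matrices, cf.\ \cite{EKLM24, CSUY26}. To our knowledge, approximation in total variation has remained open for tensors of higher order, and even for several matrices.

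We solve this problem for all orders. Let $T=(T_1,\dots,T_m)$ be tensors of order at most $d$ on $\F^n$, and let $\mu_k(T)$ be the law of the corner of size $k$ of a Haar distributed rotation of $T$. We construct an infinite ergodic tuple $\wt T$, whose entries are polynomials in a Gaussian matrix, such that
\begin{equation}\label{intro}
\dtv\bigl(\mu_k(T),\mu_k(\wt T)\bigr)\le Cn^{-c}.
\end{equation}
The constants $C,c>0$ depend only on $\F,d,m,k$. This is Theorem \ref{main}. The version for arbitrary invariant laws is Corollary \ref{mixture}, and tuples of Hermitian matrices are discussed in Corollary \ref{hermitian}. Our exponent $c$ is small, and we do not determine its optimal value.

The obstacle to \eqref{intro} is already visible for $\F=\R$ and
$$T=(\ell,\ \ell\otimes\ell+\eta F,\ q),$$
where $\ell\neq0$ is a linear form, $F$ is bilinear and $q$ is the scalar product. If the Haar matrix is replaced by a Gaussian one, then the corner of $q$ turns from the identity into a Wishart matrix, and the distance is $1$. The usual remedy is to split off all traces beforehand. For $\eta=0$ this destroys the quadratic relation between the first two components, and the distance is again $1$. For small $\eta$ it stays close to $1$, although there may be no exact relation left. Thus $\wt T$ has to respect all approximate algebraic relations among the entries of $T$, each at its own scale, and these scales may be arbitrarily small compared to $1/n$.

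The proof has two parts. In Proposition \ref{lift} we construct $\wt T$ such that every polynomial of bounded degree in the entries is reproduced with \emph{relative} error $O(n^{-1/2})$. The induction behind it is a quantitative form of the shift argument by which Draisma \cite{Dr19} proved topological Noetherianity of polynomial functors. It is related to the decompositions of Ananyan and Hochster \cite{AH20} and, in Gaussian space, of Kane \cite{Kan17} and Jones \cite{Jo26}. The Gaussian decompositions carry an additive error, which is not admissible here. In Proposition \ref{tv} we show that relative approximation implies approximation in total variation. In contrast to the estimates for non-degenerate polynomial maps in \cite{BKZ18}, this holds uniformly for singular and nearly singular laws.

\section{Orbital measures and Gaussian forms}\label{prelim}

Let $\F=\R,\mathbb C$ or $\mathbb H$, with standard real basis $\mathcal E$. Matrices act on $\F^n$ from the left and scalars from the right. We write $U_n=U_n(\F)$, and $|\cdot|$ for Euclidean norms. A \emph{form of order} $e\ge1$ on $\F^n$ is a real multilinear map $F:(\F^n)^e\to\R$. By taking real coordinates, this covers tensors of every type over $\F$. For $x\in\F^{n\times k}$ we define a form on $\F^k$ by
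$$F[x](a_1,\dots,a_e)=F(xa_1,\dots,xa_e).$$
Its \emph{entries} are its values on the real basis $\{e_i\varepsilon: i\le k,\ \varepsilon\in\mathcal E\}$. They are homogeneous polynomials of degree $e$ in $x$. The forms
$$q_\varepsilon(y,y')=\operatorname{Re}(y^*y'\bar\varepsilon),\qquad \varepsilon\in\mathcal E,$$
are $U_n$-invariant, and the entries of $q_\varepsilon[x]$ are, up to sign, real coordinates of $x^*x$. By a \emph{slot operation} we mean a composition of permutations of the arguments and of substitutions $y\mapsto y\varepsilon$ in single arguments. Slot operations form a finite group. They commute with $F\mapsto F[x]$ and permute the $q_\varepsilon$ up to sign.

The \emph{$k$-corner} of a form is its restriction to $\F^k$. The \emph{orbital measure} of a tuple $T=(T_1,\dots,T_m)$ is the law of $T[U]$ with $U$ Haar distributed in $U_n$, and $\mu_k(T)$ denotes the law of the $k$-corner of $T[U]$. A random tuple $X$ of forms on $\F^{(\infty)}=\bigcup_n\F^n$ is \emph{rotatable} if its law is invariant under $\bigcup_nU_n$. In this case $\mu_k(X)$ is the law of its $k$-corner. We use the normalization $\dtv(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$.

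Let $g$ be an $n\times\infty$ matrix over $\F$ whose real coordinates are independent centered Gaussians of equal variance, with $\E|g_{ij}|^2=1/n$.

\begin{definition}
A \emph{Gaussian form} is a linear combination of forms on $\F^{(\infty)}$ of the same order, each obtained by a slot operation from a tensor product of forms $q_\varepsilon$ and forms $H[g]$, where the $H$ are deterministic forms on $\F^n$.
\end{definition}

Every tuple of Gaussian forms is rotatable. Its restrictions to disjoint sets of coordinates are independent, and hence it is ergodic, cf.\ \cite[Ch.~7]{Ka05}.

We shall use two standard inequalities for a polynomial $p\ne0$ of degree at most $D$ in any number of Gaussian variables, namely hypercontractivity \cite[Ch.~5]{Ja97} and the Carbery--Wright inequality \cite{CW01}:
\begin{equation}\label{gauss}
\|p\|_r\le (r-1)^{D/2}\|p\|_2\quad(r\ge2),\qquad
\mathbb P\bigl(|p|\le\tau\|p\|_2\bigr)\le C_D\,\tau^{1/D}.
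\end{equation}

Fix integers $k\le N$. The first $N$ columns of $g$ have a polar decomposition $g_N=uS$. Here $u$ is distributed as the first $N$ columns of a Haar matrix, and $S=(g_N^*g_N)^{1/2}$ is independent of $u$. Since $|S-I|\le|S^2-I|$, all $L^r$-norms of $|S-I|$ are $O(n^{-1/2})$. Let $A\in\F^{N\times k}$ be a standard Gaussian matrix independent of $g$. Matrices are padded with zero rows when necessary, so that $gA=uSA$. On the real polynomials on $\F^{n\times k}$ we use the Hilbert norm
$$\|p\|:=\|p(uA)\|_2 .$$
From now on, $C$ and $c$ are positive constants which may change from line to line. They may depend on $\F$, on exponents $r\in[2,\infty)$, and on the parameters $k,N,D,d,m,K$, but never on $n$ or on the forms. We assume that $n$ is large in terms of $\F$ and these parameters.

\begin{lemma}\label{norms}
Let $p$ be a polynomial of degree at most $D$ on $\F^{n\times k}$.
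\begin{enumerate}
\item[(1)] If $x\in\F^{n\times k}$ is a random matrix whose law is invariant under left multiplication by $U_n$, then $\|p(x)\|_r\le C\,\|(1+|x|)^D\|_r\,\|p\|$.
\item[(2)] $\|p(gA)-p(uA)\|_r\le Cn^{-1/2}\|p\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $p(uB)=\sum_\beta B^\beta p_\beta(u)$ in the real coordinates of $B\in\F^{N\times k}$, and put $|p|_r=\max_\beta\|p_\beta(u)\|_r$. The matrices $B=A$ and $B=SA$ are independent of $u$. Uniformly in $n$, they have bounded moments, and densities which are bounded below on the unit ball. In both cases the equivalence of norms on polynomials in $B$ shows that $\|p(uB)\|_r$ is comparable to $|p|_r$. As $p(gA)$ is a Gaussian polynomial of degree at most $2D$, we get from \eqref{gauss}
$$|p|_r\le C\|p(gA)\|_r\le C\|p(gA)\|_2\le C|p|_2\le C\|p\|.$$
This gives (1), because $x$ has the law of $uB$ with $B$ an independent copy of $(x^*x)^{1/2}$. It also gives (2), because $p(gA)-p(uA)=\sum_\beta((SA)^\beta-A^\beta)p_\beta(u)$.
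\end{proof}

Next we describe the trace correction mentioned in the introduction. A form $H$ is \emph{traceless} if $\sum_vH(\dots,v,\dots,v\varepsilon,\dots)=0$ for every pair of slots and every $\varepsilon\in\mathcal E$, where $v$ runs through the real basis of $\F^n$. Equivalently, $H$ is orthogonal, for the Euclidean scalar product of the entries, to all forms having a factor $q_\varepsilon$ in some pair of slots. By induction on the order, every form can be written as
$$F=\sum_\pi q_\pi\otimes H_\pi\qquad\text{with }H_\pi\text{ traceless or constant}.$$
Here $\pi$ runs through the partial matchings of the slots with pairs labelled by $\mathcal E$, and $q_\pi$ is the corresponding product of forms $q_\varepsilon$. We fix such a decomposition and define the Gaussian form
$$F^\flat:=\sum_\pi q_\pi\otimes H_\pi[g].$$
A polynomial $h$ on $\F^{n\times k}$ is called \emph{pluriharmonic} if $y\mapsto h(yB)$ is harmonic on $\F^{n\times N}$ for all $B\in\F^{N\times k}$. The entries of $H[x]$ are pluriharmonic if $H$ is traceless.

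\begin{lemma}\label{flat}
Let $p(x)$ be a linear combination of entries of $F_1[x],\dots,F_m[x]$, where the $F_s$ have order at most $D$. Let $p^\flat$ be the same combination of the entries of $F_1^\flat[A],\dots,F_m^\flat[A]$. Then
$$\|p^\flat-p(uA)\|_r\le Cn^{-1/2}\|p\|.$$
\end{lemma}

\begin{proof}
There are pluriharmonic polynomials $h_\alpha$ of degree at most $D$ such that
$$p(uA)=\sum_\alpha Q_\alpha(A^*A)h_\alpha(uA),\qquad p^\flat=\sum_\alpha Q_\alpha(A^*A)h_\alpha(gA),$$
where the $Q_\alpha$ are the distinct monomials of degree at most $D$ in the real coordinates of a Hermitian matrix. Put $\lambda=\max_\alpha\|h_\alpha\|$. Lemma \ref{norms} and H\"older's inequality give $\|p^\flat-p(uA)\|_r\le Cn^{-1/2}\lambda$. It suffices to prove $\lambda\le C\|p^\flat\|_2$, since then $\lambda\le C\|p\|+Cn^{-1/2}\lambda$.

A homogeneous harmonic polynomial of degree $j$ belongs to the $j$-th Wiener chaos. So a harmonic polynomial $f$ on $\F^{n\times N}$ satisfies $\E f(g_N)^2=\sum_j\kappa_j|\nabla^jf(0)|^2$ with weights $\kappa_j>0$ independent of $f$. Let $h$ be pluriharmonic of degree at most $D$, and let $B^*B\ge\frac12I$. Every $B'\in\F^{N\times k}$ can be written as $B'=B''B$ with $B''=B'(B^*B)^{-1}B^*$. Comparing derivatives, we obtain $\|h(gB')\|_2\le C(1+|B'|)^D\|h(gB)\|_2$. Averaging over $B'=A$ and using Lemma \ref{norms}(2) yields $\|h\|\le C\|h(gB)\|_2$.

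Apply this to $h_B=\sum_\alpha Q_\alpha(B^*B)h_\alpha$ and integrate over $B=A$ on the event $A^*A\ge\frac12I$. The right side contributes at most $C\|p^\flat\|_2^2$. The mean of $\|h_A\|^2$ over this event is at least $c\lambda^2$, because $A^*A$ has a density and the $Q_\alpha$ are linearly independent.
\end{proof}

Suppose now that $d\le k$. For a form $F$ of order $d$, let $\|F\|$ be the norm of the polynomial $F(x_1,\dots,x_d)$, where the $x_i$ are the columns of $x$. This is a Hilbert norm. It is preserved by slot operations, in view of the symmetries of $A$.

\begin{lemma}\label{projection}
Let $\mathcal L$ be a space of forms of order $d\le k$ which is stable under slot operations. For forms $T_1,\dots,T_m$ of order $d$, let $T_s^\perp$ be the component of $T_s$ orthogonal to $\mathcal L$. Denote by $Y'(x)$ and $R(x)$ the vectors of all entries of the $T_s[x]$ and the $T_s^\perp[x]$, respectively. Then
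$$\|v\cdot R\|\le C\,\|v\cdot Y'+\ell\|$$
for every real vector $v$ and every linear combination $\ell(x)$ of entries of forms $L[x]$ with $L\in\mathcal L$.
\end{lemma}

\begin{proof}
For a homogeneous polynomial $p$ of degree $d$ and $b\in\{1,\dots,k\}^d$, consider the form
$$p^b(y_1,\dots,y_d)=2^{-d}\sum_{t\in\{\pm1\}^d}t_1\cdots t_d\;p\Bigl(\sum_jt_jy_je_{b_j}^*\Bigr).$$
Then $p(x)=\frac1{d!}\sum_bp^b(x_{b_1},\dots,x_{b_d})$. Both formulas involve only substitutions $x\mapsto xB$ with fixed matrices $B$. Hence $\|p\|$ is comparable to $\max_b\|p^b\|$ by Lemma \ref{norms}(1).

If $p$ is an entry of $F[x]$, then $p^b$ is a sum of slot operations applied to $F$, and these operations do not depend on $F$. Therefore $(v\cdot R)^b$ is orthogonal to $\mathcal L$ and differs from $(v\cdot Y'+\ell)^b$ by an element of $\mathcal L$. Thus $\|(v\cdot R)^b\|\le\|(v\cdot Y'+\ell)^b\|$ for all $b$.
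\end{proof}

\section{The orbital case}\label{orbital}

This section is devoted to the following result.

\begin{theorem}\label{main}
Fix $\F$ and positive integers $d,m,k$. There are constants $C,c>0$ with the following property. For every $n\ge k$ and every tuple $T=(T_1,\dots,T_m)$ of forms of order at most $d$ on $\F^n$, there is a tuple $\wt T$ of Gaussian forms of the same orders such that
$$\dtv\bigl(\mu_k(T),\mu_k(\wt T)\bigr)\le Cn^{-c}.$$
\end{theorem}

\begin{remarks}
(1) For $\F=\R$ and $d=1$, the theorem is contained in \cite{DF87, DEL92}, with a better rate. The example in the introduction shows that for $d\ge2$ neither $T[g]$ nor $T^\flat$ can serve as $\wt T$ in general.

(2) The constants must depend on $m$. If $T$ consists of the $n$ coordinate forms on $\R^n$, then $\mu_1(T)$ is the uniform law on the unit sphere. This is singular to every centered Gaussian law.
\end{remarks}

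To a tuple $T$ we attach the polynomial map
$$Y:\F^{n\times k}\to\R^M,\qquad Y(x)=(T[x],\,x^*x),$$
written in terms of entries and real coordinates. Let $\mathcal P_K$ be the space of real polynomials of degree at most $K$ on $\R^M$. Our first task is to construct $\wt T$. The point of the next estimate is that its right side is small whenever $\Phi$ is an approximate relation for $T$, however large the coefficients of $\Phi$ may be.

\begin{proposition}\label{lift}
Let $d\le k\le N$ and $K\ge1$. For every tuple $T$ of $m$ forms of order at most $d$, there are Gaussian forms $\wt T$ such that $\wt Y:=(\wt T[A],A^*A)$ satisfies
\begin{equation}\label{relative}
\bigl\|\Phi(\wt Y)-\Phi(Y(uA))\bigr\|_r\le Cn^{-1/2}\,\|\Phi\circ Y\|
\end{equation}
for all $\Phi\in\mathcal P_K$ and $2\le r<\infty$.
\end{proposition}

\begin{proof}
We argue by induction on $d$, for all $m$ and $K$ at once.

\smallskip
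(1) Let $d=1$, so that $T_s(y)=\operatorname{Re}(t_s^*y)$ with $t_s\in\F^n$. Choose $W\in\F^{n\times m}$ with orthonormal columns whose span contains all $t_s$, and put $\wt T=T[g]$. Given $\Phi$, there is a polynomial $\Psi$ of degree at most $K$ with
$$\Phi(Y(x))=\Psi(\sqrt n\,W^*x,\,x^*x),\qquad \Phi(\wt Y)=\Psi(\sqrt n\,W^*gA,\,A^*A).$$
The law of $(\sqrt n\,W^*gA,A^*A)$ has a density and does not depend on $n$ or $W$. So the coefficients of $\Psi$ are bounded by $C\|\Phi(\wt Y)\|_2$. By Lemma \ref{norms}(2), the $L^r$-norms of $|\sqrt n\,W^*(g-u)A|$ are $O(n^{-1/2})$. The left side of \eqref{relative} is therefore at most $Cn^{-1/2}\|\Phi(\wt Y)\|_2$. The case $r=2$ shows that $\|\Phi(\wt Y)\|_2\le2\|\Phi\circ Y\|$ for large $n$, and \eqref{relative} follows.

\smallskip
(2) Let $d\ge2$ and put $\mathcal V=\{\Phi\circ Y:\Phi\in\mathcal P_K\}$. For $p\in\mathcal V$ and $z\in\F^{n\times k}$, let $p_z$ be the homogeneous part of degree $d$ of $x\mapsto p(z+x)$. We claim that there are points $z_1,\dots,z_J$, with $J\le C$, such that
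\begin{equation}\label{points}
\|p\|^2\le\frac2J\sum_{j=1}^Jp(z_j)^2,\qquad \frac1J\sum_{j=1}^J\|p_{z_j}\|^2\le C\|p\|^2\qquad(p\in\mathcal V).
\end{equation}
Take independent copies $z_j$ of $uA$. An orthonormal basis of $\mathcal V$ has at most $C$ elements, and their fourth moments are bounded by Lemma \ref{norms}(1). By Chebyshev's inequality, their empirical Gram matrix is at least $\frac12I$ with probability at least $\frac34$, once $J$ is a large constant. This is the first inequality.

Lagrange interpolation gives $p_z(x)=\sum_ic_i\,p(z+t_ix)$, with numbers $c_i,t_i$ depending only on $K$ and $d$. If $z$ and $x$ are independent copies of $uA$, then $z+t_ix$ is $U_n$-invariant with bounded moments. Hence $\E\|p_z\|^2\le C\|p\|^2$ by Lemma \ref{norms}(1). Summing over the basis and using Markov's inequality, we obtain the second inequality with probability at least $\frac34$. This proves the claim.

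\smallskip
(3) Let $\mathcal F$ be the family consisting of the $T_s$ of order less than $d$, together with all forms which arise from some $T_s$ or $q_\varepsilon$ by inserting vectors $z_je_i\varepsilon'$, $\varepsilon'\in\mathcal E$, into some but not all arguments. It has at most $C$ members, all of order less than $d$. Let $\mathcal L$ be the span of the forms of order $d$ obtained by slot operations from tensor products of members of $\mathcal F$ and forms $q_\varepsilon$. For each $T_s$ of order $d$, write
$$T_s=L_s+T_s^\perp,\qquad L_s\in\mathcal L,\quad T_s^\perp\perp\mathcal L.$$
Split $Y=(Y',Y'')$, where $Y'$ collects the entries of the $T_s$ of order $d$. Let $R$ be the vector of entries of the $T_s^\perp[x]$, and put
$$\Sigma=\E\,R(uA)R(uA)^{\mathsf T},\qquad\text{so that}\quad \|v\cdot R\|=|\Sigma^{1/2}v|.$$
Let $\nabla'$ be the gradient in the variables $Y'$, and let $\partial_i$ be the derivative in these variables along the $i$-th column of $\Sigma^{1/2}$. The key estimate is
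\begin{equation}\label{key}
\|(\partial^\alpha\Phi)\circ Y\|\le C\,\|\Phi\circ Y\|\qquad\text{for all }\Phi\in\mathcal P_K\text{ and all multi-indices }\alpha.
\end{equation}

To prove it, put $p=\Phi\circ Y$. By multilinearity, $Y(z_j+x)-Y(z_j)$ consists of the terms $Y'(x)$, of entries of $\mathcal F[x]$, and of coordinates of $x^*x$. Expanding $\Phi$ around $Y(z_j)$ and collecting the terms of degree $d$ in $x$, we find
$$p_{z_j}(x)=\nabla'\Phi(Y(z_j))\cdot Y'(x)+\ell(x),$$
where $\ell(x)$ is a linear combination of entries of forms $L[x]$ with $L\in\mathcal L$. Lemma \ref{projection} now gives
$$\sum_i(\partial_i\Phi)(Y(z_j))^2=\bigl|\Sigma^{1/2}\nabla'\Phi(Y(z_j))\bigr|^2\le C\|p_{z_j}\|^2 .$$
Average over $j$. The first inequality of \eqref{points}, applied to $(\partial_i\Phi)\circ Y$, and the second, applied to $p$, yield \eqref{key} for $|\alpha|=1$. Since $\partial_i$ maps $\mathcal P_K$ into itself and $\partial^\alpha\Phi=0$ for $|\alpha|>K$, the general case follows by iteration.

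\smallskip
(4) Put $Z(x)=(\mathcal F[x],x^*x)$. Apply the induction hypothesis to $\mathcal F$, with $Kd$ in place of $K$. This gives Gaussian forms $\wt{\mathcal F}$ and the vector $\wt Z=(\wt{\mathcal F}[A],A^*A)$. In particular it defines $\wt T_s$ for the orders less than $d$. For $T_s$ of order $d$, fix an expression for $L_s$ in terms of $\mathcal F$ and the $q_\varepsilon$. Let $\wt L_s$ be the same expression in terms of $\wt{\mathcal F}$ and the $q_\varepsilon$, and define
$$\wt T_s:=\wt L_s+(T_s^\perp)^\flat.$$
Let $\wt R$ be the vector of entries of the $(T_s^\perp)^\flat[A]$. Then there is a polynomial map $\Lambda$ of degree at most $d$ such that
$$Y=\Lambda(Z)+(R,0),\qquad \wt Y=\Lambda(\wt Z)+(\wt R,0).$$
No bound on the coefficients of $\Lambda$ will be needed.

For $v\in\ker\Sigma$ we have $v\cdot R=0$, and hence $v\cdot\wt R=0$ by Lemma \ref{flat}. Let $\xi$ and $\wt\xi$ be the images of $R$ and $\wt R$ under the pseudo-inverse of $\Sigma^{1/2}$. Using Lemma \ref{flat} once more, we have
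\begin{equation}\label{xi}
R=\Sigma^{1/2}\xi,\qquad \wt R=\Sigma^{1/2}\wt\xi,\qquad \|\xi_i\|\le1,\qquad \|\wt\xi_i-\xi_i(uA)\|_r\le Cn^{-1/2}.
\end{equation}
Given $\Phi\in\mathcal P_K$, consider the polynomials $\Psi_\alpha=(\partial^\alpha\Phi)\circ\Lambda$, which have degree at most $Kd$. Taylor's formula around $Y$ gives
$$\Psi_\alpha(Z)=\sum_\gamma\frac{(-\xi)^\gamma}{\gamma!}\,(\partial^{\alpha+\gamma}\Phi)(Y).$$
So $\|\Psi_\alpha\circ Z\|\le C\|\Phi\circ Y\|$ by \eqref{key}, \eqref{xi}, Lemma \ref{norms}(1) and H\"older's inequality. The induction hypothesis then shows that
$$\|\Psi_\alpha(\wt Z)-\Psi_\alpha(Z(uA))\|_r\le Cn^{-1/2}\|\Phi\circ Y\|.$$
Taylor's formula around $\Lambda(Z)$ and $\Lambda(\wt Z)$ gives
$$\Phi(Y)=\sum_\alpha\frac{\xi^\alpha}{\alpha!}\,\Psi_\alpha(Z),\qquad \Phi(\wt Y)=\sum_\alpha\frac{\wt\xi^{\,\alpha}}{\alpha!}\,\Psi_\alpha(\wt Z).$$
Comparing these sums term by term with \eqref{xi} and H\"older's inequality, we arrive at \eqref{relative}.
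\end{proof}

Our second task is to pass from relative approximation to total variation. We need a dimension count which does not involve the number of variables.

\begin{lemma}\label{count}
Let $\rho\ge1$, and let $\mathcal V$ be a space of polynomials of degree at most $L$ on $\R^\nu$. If $\dim\mathcal V>(L+1)^{\rho-1}$, then $\mathcal V$ contains $\rho$ algebraically independent elements.
\end{lemma}

\begin{proof}
For a fixed monomial order, the leading exponents of the elements of $\mathcal V$ are $\dim\mathcal V$ distinct points of $\{0,\dots,L\}^\nu$. A linear subspace of dimension $\rho-1$ contains at most $(L+1)^{\rho-1}$ such points, since some projection onto $\rho-1$ coordinates is injective on it. Hence $\mathcal V$ contains $\rho$ polynomials with linearly independent leading exponents. Distinct monomials in these polynomials have distinct leading exponents, which proves the assertion.
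\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\R^\nu$, and let $\|\cdot\|_\gamma$ be its $L^2$-norm.

\begin{proposition}\label{tv}
For all $D,M\ge1$ there is an integer $K=K(D,M)$ with the following property. Let $f,f':\R^\nu\to\R^M$ be polynomial maps of degree at most $D$, let $\epsilon>0$, and assume that
\begin{equation}\label{hyp}
\|\Phi(f')-\Phi(f)\|_\gamma\le\epsilon\,\|\Phi(f)\|_\gamma\qquad\text{for all }\Phi\in\mathcal P_K.
\end{equation}
Then $\dtv(f_*\gamma,f'_*\gamma)\le C\epsilon^c$, where $C,c>0$ depend only on $D,M,\nu$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $D,M,\nu$, and we may assume that $\epsilon$ is small. Let $\rho\le M$ be the transcendence degree of $\R[f_1,\dots,f_M]$. If $\rho=0$, then $f$ is constant and \eqref{hyp} forces $f'=f$. So let $\rho\ge1$.

\smallskip
(1) Choose $K_0$ and then $K_1$, depending only on $D$ and $M$, such that for $1\le j\le M$,
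$$\binom{K_0+j}{j}>(K_0D+1)^{j-1},\qquad \binom{K_1+j+1}{j+1}>(K_1K_0D+1)^j,$$
and put $K=K_0K_1$. The space $\mathcal V=\{\Phi(f):\Phi\in\mathcal P_{K_0}\}$ has dimension at least $\binom{K_0+\rho}{\rho}$. By Lemma \ref{count} and the Jacobian criterion, every space of this dimension which consists of polynomials of degree at most $K_0D$ contains $\rho$ elements with a nonzero Jacobian minor. Compactness of the Grassmannians makes this uniform. Thus, after permuting the variables, there are $w_i=\Phi_i(f)\in\mathcal V$ with $\|w_i\|_\gamma\le1$ such that
$$\Delta:=\det\bigl(\partial w_i/\partial x_j\bigr)_{i,j\le\rho}\qquad\text{satisfies}\quad\|\Delta\|_\gamma\ge c.$$
Put $w_i'=\Phi_i(f')$.

For each $j\le M$, the polynomials $w_1,\dots,w_\rho,f_j$ generate an algebra of transcendence degree $\rho$. By Lemma \ref{count} and the choice of $K_1$, there is a nonzero polynomial $P_j(\omega,t)$ of degree at most $K_1$ with $P_j(w,f_j)=0$. The $w_i$ are algebraically independent. Hence $P_j$ depends on $t$, and its highest nonzero $t$-derivative does not vanish identically at $(w,f_j)$. For all $i\ge0$, hypothesis \eqref{hyp} applies to the pair
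$$s_{ij}=(\partial_t^iP_j)(w,f_j),\qquad s'_{ij}=(\partial_t^iP_j)(w',f'_j).$$
In particular, $s_{ij}=0$ implies $s'_{ij}=0$.

\smallskip
(2) Put $\tau=\epsilon^\theta$, with a small constant $\theta>0$ to be fixed below. Let $\Omega$ be the open set of all $x$ with
$$|x|<1/\tau,\qquad |\Delta(x)|>\tau,\qquad |s_{ij}(x)|>\tau\|s_{ij}\|_\gamma\ \text{ whenever }s_{ij}\ne0.$$
By \eqref{gauss} we have $\gamma(\R^\nu\setminus\Omega)\le C\tau^c$. Consider the maps
$$W=(w,x_{\rho+1},\dots,x_\nu),\qquad W'=(w',x_{\rho+1},\dots,x_\nu).$$
On the ball $|x|\le2/\tau$, their derivatives up to order two are bounded by $\tau^{-C}$, while $W'-W$ and its first derivatives are bounded by $\epsilon\tau^{-C}$. Moreover, $|dW(x)^{-1}|\le\tau^{-C}$ on $\Omega$.

Consequently there is a constant $C_1$ such that, if $\theta$ is small enough, the following holds for all $x\in\Omega$. On the ball of radius $\tau^{C_1}$ around $x$, both $dW(x)^{-1}dW$ and $dW(x)^{-1}dW'$ differ from the identity by at most $\frac12$ in operator norm. So $W$ and $W'$ are injective on this ball. By the contraction principle, it contains a unique point $\psi(x)$ with
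$$W(\psi(x))=W'(x).$$
The map $\psi$ is smooth, with $d\psi(x)=dW(\psi(x))^{-1}dW'(x)$, and
$$|\psi(x)-x|+|d\psi(x)-I|\le\epsilon\tau^{-C}\le\epsilon^{1/2}.$$
It is injective on $\Omega$. Indeed, $\psi(x)=\psi(y)$ implies $|x-y|\le2\epsilon^{1/2}<\tau^{C_1}$ and $W'(x)=W'(y)$. The change of variables formula now gives
\begin{equation}\label{change}
\gamma(B)\le(1+C\epsilon^{1/3})\,\gamma(\psi(B))\qquad\text{for all Borel sets }B\subset\Omega.
\end{equation}

\smallskip
(3) We claim that $f'=f\circ\psi$ on $\Omega$. Fix $x\in\Omega$ and $j\le M$, and put $\omega=w'(x)=w(\psi(x))$. If $s_{ij}\neq0$, then $s'_{ij}(x)$ and $s_{ij}(\psi(x))$ both differ from $s_{ij}(x)$ by at most $\epsilon\tau^{-C}\|s_{ij}\|_\gamma$. For small $\theta$ they are therefore nonzero and of the same sign. If $s_{ij}=0$, then both vanish.

Thus $P_j(\omega,\cdot)$ is a nonzero polynomial, the numbers $f'_j(x)$ and $f_j(\psi(x))$ are roots of it, and each of its derivatives has the same sign at these two roots. By Thom's lemma \cite[Sect.~2.5]{BCR98}, the set on which a real polynomial and all its derivatives have prescribed signs in $\{-,0,+\}$ is connected. The two roots must therefore coincide, as claimed.

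Together with \eqref{change}, this shows that every Borel set $B\subset\R^M$ satisfies
$$\gamma(f'\in B)\le C\tau^c+(1+C\epsilon^{1/3})\,\gamma(f\in B).$$
The proposition follows.
\end{proof}

The constants in Proposition \ref{tv} depend on the number of variables. We shall therefore apply it conditionally on $g$, in the variable $A$ alone. For this we have to know that conditioning rarely creates new approximate relations, which is the reason for taking $N$ large.

\begin{lemma}\label{gram}
Let $\wt T$ be a tuple of $m$ Gaussian forms of order at most $d$, and put $\wt f_g(B)=(\wt T[B],B^*B)$ for $B\in\F^{N\times k}$. Suppose that $N\ge k\dim\mathcal P_K$. Let $\Phi_1,\dots,\Phi_h\in\mathcal P_K$ be such that the variables $\Phi_i(\wt f_g(A))$ are orthonormal, and put
$$\Gamma(g)=\Bigl(\E_A\,\Phi_i(\wt f_g(A))\,\Phi_j(\wt f_g(A))\Bigr)_{i,j\le h}.$$
Then the least eigenvalue of $\Gamma(g)$ is at least $\tau^2$ with probability at least $1-C\tau^c$, for all $0<\tau<1$.
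\end{lemma}

\begin{proof}
By rotatability, the law of $\wt f_g(B)$ depends only on $B^*B$. Let $A^0$ be a standard Gaussian $k\times k$ matrix independent of $g$. For $\Phi\in\mathcal P_K$, the map $B\mapsto\Phi(\wt f_g(B))\in L^2$ is a polynomial of bounded degree on $\F^{k\times k}$. Its norm at $B$ is therefore at most $C(1+|B|)^C\|\Phi(\wt f_g(A^0))\|_2$. Inserting $B=(A^*A)^{1/2}$, we see that the Gram matrix $\Gamma_0$ of the variables $\Phi_i(\wt f_g(A^0))$ satisfies $\Gamma_0\ge cI$.

With independent copies $A_1,\dots,A_h$ of $A$, Andr\'eief's identity reads
$$h!\,\det\Gamma(g)=\E_{A_1,\dots,A_h}\det\bigl(\Phi_i(\wt f_g(A_j))\bigr)^2.$$
Let $A_j^0$ arise from $A_j$ by setting all rows outside $(j-1)k+1,\dots,jk$ equal to zero. This is possible since $hk\le N$. By the equivalence of norms on polynomials in $A_1,\dots,A_h$, replacing each $A_j$ by $A_j^0$ increases the right side by at most a constant factor. The vectors $\wt f_g(A_j^0)$ involve disjoint sets of columns of $g$, so they are independent copies of $\wt f_g(A^0)$. Taking the expectation over $g$ and using Andr\'eief's identity again, we obtain
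$$\E\det\Gamma(g)\ge c\det\Gamma_0\ge c.$$
Now $\det\Gamma(g)$ is a nonnegative polynomial of bounded degree in $g_N$, and $\E\operatorname{tr}\Gamma(g)=h$. By \eqref{gauss} and Markov's inequality, we have $\det\Gamma(g)\ge\tau$ and $\operatorname{tr}\Gamma(g)\le\tau^{-1/h}$ outside an event of probability $C\tau^c$. The least eigenvalue is at least $\det\Gamma(g)/(\operatorname{tr}\Gamma(g))^{h-1}$, and the assertion follows.
\end{proof}

All ingredients for the theorem are now in place.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n$ is large, by increasing $C$. We may also assume $k\ge d$, since passing to a smaller corner does not increase the distance. Put $D=\max(d,2)$, take $K=K(D,M)$ from Proposition \ref{tv}, and put $N=k\dim\mathcal P_K$. These choices are not circular, because $K$ does not depend on the number of variables. Let $\wt T$ be given by Proposition \ref{lift}. For fixed $g$, the maps
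$$f_g(A)=Y(uA),\qquad \wt f_g(A)=(\wt T[A],A^*A)$$
are polynomial of degree at most $D$ in $A$.

By \eqref{relative}, the seminorms $\|\Phi\circ Y\|$ and $\|\Phi(\wt Y)\|_2$ on $\mathcal P_K$ are comparable. If $\Phi$ lies in their common null space, then almost surely $\Phi(f_g)$ and $\Phi(\wt f_g)$ vanish identically. Choose $\Phi_1,\dots,\Phi_h$ spanning a complement of the null space, such that the $\Phi_i(\wt Y)$ are orthonormal, and put
$$\delta(g)^2=\sum_{i=1}^h\E_A\bigl(\Phi_i(f_g(A))-\Phi_i(\wt f_g(A))\bigr)^2.$$
Then $\E\,\delta(g)^2\le C/n$ by \eqref{relative}. By Markov's inequality and Lemma \ref{gram} with $\tau=n^{-1/8}$, we have
$$\delta(g)\le n^{-1/4}\qquad\text{and}\qquad\Gamma(g)\ge n^{-1/4}I$$
outside an event of probability $Cn^{-c}$. For such $g$, the pair $(\wt f_g,f_g)$ satisfies \eqref{hyp} with $\epsilon=n^{-1/8}$. Applying Proposition \ref{tv} and averaging over $g$, we conclude that the laws of
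$$\bigl(T[uA],\,A^*A\bigr)\qquad\text{and}\qquad\bigl(\wt T[A],\,A^*A\bigr)$$
have total variation distance at most $Cn^{-c}$.

Finally, apply the map $(F,P)\mapsto F[P^{-1/2}]$ to both pairs. The images are $T[uV]$ and $\wt T[V]$, where $V=A(A^*A)^{-1/2}$ has orthonormal columns and is independent of $g$. The first has law $\mu_k(T)$, since $uV$ is a uniformly distributed $k$-frame. The second has law $\mu_k(\wt T)$ by rotatability.
\end{proof}

\section{The case of general invariant laws}\label{general}

Since Theorem \ref{main} is uniform in $T$, it passes to mixtures without any integrability condition.

\begin{corollary}\label{mixture}
Let $X$ be a random tuple of $m$ forms of order at most $d$ on $\F^n$ whose law is $U_n$-invariant, and let $k\le n$. Then there is a rotatable tuple $\wt X$, which is a mixture of tuples of Gaussian forms, such that the laws of the $k$-corners of $X$ and $\wt X$ have total variation distance at most $Cn^{-c}$. The constants are those of Theorem \ref{main}.
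\end{corollary}

\begin{proof}
For fixed $n$, tuples of Gaussian forms of the given orders can be written as $\sum_\pi q_\pi\otimes H_\pi[g]$ in each component. They are thus parametrized by a finite-dimensional vector space. The laws $\mu_k(T)$ and $\mu_k(\wt T)$ depend weakly continuously on the parameters, and $\dtv$ is weakly lower semicontinuous. Hence the pairs $(T,\wt T)$ satisfying the bound of Theorem \ref{main} form a closed set with nonempty sections. Choosing the lexicographically first parameter of minimal norm gives a Borel selection $T\mapsto\wt T$.

By invariance, the $k$-corner of $X$ has the law $\E\,\mu_k(X)$, where $\mu_k$ is evaluated at the realization of $X$. Apply the selection to $X$, with $g$ independent of $X$, and use the convexity of $\dtv$.
\end{proof}

Symmetry types can be preserved in both results. Suppose that $T_s$ is fixed by a projection which is a linear combination of slot operations, such as a Young symmetrizer. This projection maps Gaussian forms to Gaussian forms and commutes with taking corners. Applying it to $\wt T_s$ does not increase the distance. We record what this gives in the setting of \cite{Pi91, OV96}.

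\begin{corollary}\label{hermitian}
Let $X_1,\dots,X_m$ be Hermitian $n\times n$ matrices over $\F$, and let $U$ be Haar distributed in $U_n$. Then there are real numbers $\beta_s$ and Hermitian $n\times n$ matrices $B_s$ such that the $k\times k$ corners of the tuples
$$(U^*X_sU)_{s\le m}\qquad\text{and}\qquad(\beta_sI+g^*B_sg)_{s\le m}$$
have laws at total variation distance at most $Cn^{-c}$. Here $C,c>0$ depend only on $\F,m,k$.
\end{corollary}

\begin{proof}
The forms $\operatorname{Re}(y^*By')$ with $B$ Hermitian are exactly the symmetric forms of order two which are invariant under $(y,y')\mapsto(y\varepsilon,y'\varepsilon)$ for all $\varepsilon\in\mathcal E$. Apply Theorem \ref{main} to the forms given by the $X_s$, and average $\wt T_s$ over the group generated by these operations and the transposition. This fixes $q_1$, annihilates the antisymmetric forms $q_\varepsilon$ with $\varepsilon\ne1$, and sends each $H[g]$ to the form given by some $g^*Bg$ with $B$ Hermitian.
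\end{proof}

\begin{remarks}
(1) Let $X$ be a rotatable tuple. Then Corollary \ref{mixture} applies to its $n$-corner for every $n$. Hence each $\mu_k(X)$ is a limit in total variation of corners of mixtures of tuples of Gaussian forms, in accordance with \cite{Ka95}.

(2) The exponent $c$ produced by our proof depends on $d,m,k$, because of the use of the Carbery--Wright inequality. For vectors the rate is $1/n$ by \cite{DF87, DEL92}. We do not know whether this rate holds for all orders.
\end{remarks}

\end{document}
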